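\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Diam}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\X}{\mathsf{X}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Weak}{\mathbin{\mathsf{W}}}
\newcommand{\Op}{\mathbin{\mathsf{O}}}
\newcommand{\ATL}{\ensuremath{\mathsf{ATL}}}
\newcommand{\ATLo}{\ensuremath{\mathsf{ATL}_{\mathrm{orig}}}}
\newcommand{\ATLs}{\ensuremath{\mathsf{ATL}^*}}
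\newcommand{\EATL}{\ensuremath{\mathsf{EATL}}}
\newcommand{\AMC}{\ensuremath{\mathsf{AMC}}}
\newcommand{\CTL}{\ensuremath{\mathsf{CTL}}}
\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\EXPTIME}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\may}{\mathit{may}}
\newcommand{\must}{\mathit{must}}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\calU}{\mathcal U}
\newcommand{\calD}{\mathcal D}

\title{On the Decidability of Definability in \ATL{} and \ATLs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which specifications of multi-agent systems can be rewritten in \ATL? So far, this question has been answered one example at a time. We solve it for all formulas of the alternating-time $\mu$-calculus, and hence of \ATLs, in which no coalition is empty or contains every agent. For such a formula, we prove that it is decidable whether it has an equivalent in \ATL, in \ATL{} without ``Release'', in \EATL, or in \ATLs. The first two problems are \EXPTIME-complete. The proof rests on a subformula property: if a definition exists, then one can be built by defining the next-step subformulas of the given formula one after the other, each with at most one temporal modality. We also deduce that the $\omega$-regular objectives whose winning regions are definable in \ATL{} are exactly those accepted by deterministic very weak automata.
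\end{abstract}

\section{Introduction}

\subsection*{Temporal logics for games.}
Alur, Henzinger and Kupferman~\cite{AHK02} introduced three logics of increasing expressive power for specifying what coalitions of agents can enforce: \ATL, \ATLs, and the alternating-time $\mu$-calculus \AMC. The weakest one is attractive because, on explicit structures, it can be model-checked in time linear in both the structure and the formula. Its limits are hard to guess, however. Laroussinie, Markey and Oreiby~\cite{LMO08} discovered that the original logic \ATLo, based on ``Next'', ``Always'' and ``Until'', cannot express ``Release'', although the same three modalities suffice for this in \LTL{} and in \CTL. Their proof compares two families of games designed for that particular formula.

\subsection*{The definability problem.}
The general question behind such results is the \emph{definability problem} for a logic~$\mathcal L$: given a formula of a richer logic, decide whether it is equivalent to some formula of~$\mathcal L$. Decidability of equivalence does not settle it, since a definition may nest arbitrarily many auxiliary properties that do not appear in the input. On words, the problem is decidable for \LTL~\cite{DG08}. In branching time, it is a long-standing problem for \CTL{} and $\CTL^*$. To our knowledge, no procedure was known for any of the alternating-time logics above.

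\subsection*{Our contributions.}
We call a formula \emph{proper} if none of its coalitions is $\emptyset$ or the set $\Agt$ of all agents. These two coalitions are the path quantifiers of \CTL. Proper formulas may otherwise combine any coalitions, negations and fixpoints. The restriction applies to the input only: the definition we look for may use every coalition.

\begin{maintheorem}
Given a proper formula of \AMC{} or of \ATLs, one can decide whether it is equivalent to a formula of \ATLo, of \ATL, of \EATL, or of \ATLs, and compute such a formula when there is one. For \AMC{} inputs, with the agents as part of the input, definability in \ATLo{} and definability in \ATL{} are \EXPTIME-complete.
\end{maintheorem}

The reason is that auxiliary properties never help. The \emph{steps} of a formula are the formulas $\Diam A\X\delta$ met when unfolding it. We show that, in a concurrent game, the truth value of a step at a location can be overridden by giving the agents suitable new moves. When two formulas are equivalent, overriding a step that only one of them has can affect neither. This lets us remove from a definition everything that does not occur in the input, and it leads to a greedy algorithm (Theorem~\ref{th-main}).

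The inexpressibility of ``Release'' becomes a short example. More generally, for a proper coalition $A$ and an $\omega$-regular objective $K$, we prove that $\Diam AK$ is definable in \ATL{} iff $K$ is accepted by a deterministic very weak automaton (Theorem~\ref{th-weak}).

\subsection*{Related works.}
Besides~\cite{AHK02,LMO08}, individual comparisons between alternating-time logics appear in~\cite{HRS02} and, recently, in~\cite{NP26}, which separates several logics between \ATL{} and \ATLs. On Kripke structures and trees, definability is known to be decidable for logics much weaker than \CTL, such as modal logic~\cite{Ott99,JK25} and, on finite trees, the logics of $\mathsf{EX}$ and $\mathsf{EF}$~\cite{BW06}. The algebraic characterizations of \CTL{} and $\CTL^*$ in~\cite{BSW12} are not effective. Another line of work restricts the input to linear-time properties~\cite{Mai00,Boj08,BDMMP26}; very weak automata already play a role in~\cite{Mai00}.

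Our Lemma~\ref{lem-vote} is a variant of the voting constructions of~\cite{Pau02,GvD06}, and the closure conditions of Section~\ref{sec-override} are the usual rules of coalition logic. Adding a move that small formulas cannot notice is also the idea of the counterexample in~\cite{LMO08}.

\subsection*{Plan of the paper.}
Section~\ref{sec-defs} fixes the definitions. Section~\ref{sec-steps} develops overrides. Section~\ref{sec-expr} proves the subformula property and decidability, and Section~\ref{sec-compl} gives the complexity bounds.

\section{Definitions}\label{sec-defs}

\subsection{Concurrent game structures}

Let $\Agt$ be a finite set of at least two agents and $\AP$ a finite set of atomic propositions.

\begin{definition}
A \emph{concurrent game structure} (CGS) $\C$ has a finite set $\Loc$ of locations, each labeled with a subset of $\AP$. At each location, every agent has a finite non-empty set of moves, and every tuple of moves determines a successor location.
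\end{definition}

A coalition $A\subseteq\Agt$ is \emph{proper} if $\emptyset\ne A\ne\Agt$. It \emph{forces} $Z\subseteq\Loc$ at $\ell$ if it has a joint move at $\ell$ all of whose possible successors are in $Z$. Disjoint coalitions can play their moves together, which gives the following.

\begin{fact}\label{fact-add}
If pairwise disjoint coalitions $A_j$ force sets $Z_j$ at $\ell$, then $\bigcap_j Z_j$ is non-empty and is forced by every coalition that contains all the $A_j$.
\end{fact}

\subsection{The logics}

A \emph{modality} is an $\omega$-regular language $K\subseteq(\{0,1\}^k)^\omega$. Its \emph{residuals} are the finitely many languages $u^{-1}K=\{w\mid uw\in K\}$. A residual is \emph{trivial} if it is empty or contains all words. We work with the grammar
\[
\varphi ::= \top\mid p\mid x\mid\neg\varphi\mid\varphi\vee\varphi\mid\Diam A\X\varphi\mid\mu x.\varphi\mid\Diam AK(\gamma_1,\dots,\gamma_k),
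\]
where $x$ occurs positively in the body of $\mu x$, and the $\gamma_i$ are closed formulas. Without the last construct, this is \AMC. The formula $\Diam AK(\vec\gamma)$ holds at $\ell$ if $A$ has a strategy, with perfect recall, such that along every outcome from $\ell$ the truth values of $\vec\gamma$ form a word of $K$. It can be effectively translated into \AMC, with the same coalitions~\cite{AHK02,dAHM01}. Formulas are closed unless stated otherwise, and they are \emph{proper} if all their coalitions are.

Equivalence ($\equiv$), entailment ($\models$) and satisfiability refer to all locations of all CGSs. They are decidable, and allowing infinite structures does not change them~\cite{SF06}. Neither does replacing CGSs with alternating transition systems, by the translations of~\cite{LMO08} and invariance under alternating bisimulation~\cite{AHKV98}.

For a set $\K$ of modalities, $\ATL[\K]$ is the logic generated from $\AP$ by Boolean connectives, $\Diam A\X$ and $\Diam AK$, for all $A\subseteq\Agt$ and $K\in\K$. Thus
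\[
\ATLo=\ATL[\G,\mathsf U],\qquad \ATL=\ATL[\mathsf U,\mathsf W],\qquad \EATL=\ATL[\mathsf U,\mathsf W,\G\F,\F\G],
\]
where ``weak until'' $\mathsf W$ is interdefinable with ``Release''. We obtain \ATLs{} by taking all \LTL-definable modalities.

A modality $K$ is \emph{simple} if each of its residuals is trivial or equal to $K$. The five modalities displayed above are simple, as are all Muller conditions.

\subsection{Steps and evaluation games}

\begin{definition}
A \emph{step} is a closed formula $\Diam A\X\delta$, with \emph{coalition} $A$ and \emph{body} $\delta$. We identify steps having the same coalition and equivalent bodies. The finite set $\St(\theta)$ of steps of a formula $\theta$ contains:
\begin{itemize}
\item for each subformula $\Diam A\X\beta$, the step obtained by recursively replacing its free variables with the fixpoint formulas that bind them;
\item for each subformula $\Diam AK(\vec\gamma)$ and each non-trivial residual $L=u^{-1}K$ with $u$ non-empty, the step $\Diam A\X\Diam AL(\vec\gamma)$.
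\end{itemize}
\end{definition}

A finite set $\Phi$ of proper steps is \emph{hereditary} if each of them can be written with a proper body $\delta$ such that $\St(\delta)\subseteq\Phi$. The set $\St(\theta)$ is hereditary for every proper $\theta$. A formula is \emph{based on} $\Phi$ if it is equivalent to a proper formula whose steps are in $\Phi$. Each step of a hereditary set, and its body, are based on that set.

We use the standard parity game that evaluates $\theta$ in a CGS; negation exchanges the roles of the players. At a \emph{step position} $(\ell,\Diam A\X\delta)$, the current verifier chooses a set that $A$ forces at $\ell$, her opponent chooses a location in it, and the play continues there with $\delta$. All other moves stay at the current location. For $\Diam AK(\vec\gamma)$, the values of $\vec\gamma$ are computed beforehand, by induction on the nesting of modalities. The play feeds the current values to a deterministic parity automaton for $K$. It stops if the resulting residual $L$ is trivial, and otherwise passes through a position of the step $\Diam A\X\Diam AL(\vec\gamma)$.

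Every step position thus belongs to a step of $\St(\theta)$, and the verifier wins from it iff this step holds. Since winning strategies only visit winning positions, we have:

\begin{fact}\label{fact-stop}
In a parity game, stopping the play at some positions, and awarding each of them to the player who wins from it, does not change the winner of any position.
\end{fact}

Stopping at all step positions shows that \emph{the value of $\theta$ at a location is determined by the label of this location and by the steps of $\St(\theta)$ that hold there}, uniformly over all CGSs.

\section{Overriding the steps of a formula}\label{sec-steps}

\subsection{Locations with prescribed powers}

\begin{lemma}\label{lem-vote}
Let $V$ be a non-empty finite set. Consider a collection of \emph{claims} $(A,Z)$, with $A$ proper and $Z\subseteq V$, such that the sets of claims with pairwise disjoint coalitions always have a common element. Then a location can be given moves and transitions so that:
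\begin{itemize}
\item its set of successors is $V$;
\item a coalition $B\neq\Agt$ forces $Y$ iff $Y$ contains the intersection of the sets of some claims whose coalitions are pairwise disjoint subsets of $B$.
\end{itemize}
The intersection over no claim is $V$.
\end{lemma}

\begin{proof}
Order $V$. A move consists of a vote, for one claim or for none, and of an integer in $[0,|V|-1]$. A claim is adopted if all the members of its coalition vote for it. Adopted claims have disjoint coalitions, so the intersection $Z$ of their sets is non-empty. The successor is the element of $Z$ whose rank is the sum of the integers modulo $|Z|$.

Coalition $B$ can have any claims with disjoint coalitions inside $B$ adopted, which forces their intersection. Conversely, fix a move of $B$ and let the other agents vote for none. The adopted claims then have their coalitions inside $B$, and one agent outside $B$ can select any element of $Z$. If nobody votes, $Z=V$.
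\end{proof}

Take $V=\Loc$ and, at each location, the claims $(A,Z)$ such that $A$ is proper and forces $Z$. By Fact~\ref{fact-add} we obtain a \emph{completion} of the CGS: every location is now a successor of every location, while proper coalitions force the same sets as before. In particular, proper formulas keep their values.

\begin{lemma}\label{lem-proper}
If a proper formula is equivalent to a formula of $\ATL[\K]$, then it is equivalent to a proper one.
\end{lemma}

\begin{proof}
Let $\varphi\equiv\psi$ with $\varphi$ proper and $\psi\in\ATL[\K]$. View $\X$ as a modality and define a proper formula $\psi^\circ$ bottom-up. The translation commutes with Boolean connectives and with the modalities of proper coalitions. For $\Diam\Agt K(\vec\gamma)$, let $\Sigma\subseteq\{0,1\}^k$ be the set of satisfiable valuations of $\vec\gamma^\circ$. The translation is the Boolean combination of $\vec\gamma^\circ$ stating that the current valuation $b$ satisfies $b\Sigma^\omega\cap K\ne\emptyset$. For $\Diam\emptyset K(\vec\gamma)$, use $b\Sigma^\omega\subseteq K$ instead.

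Given $\C$, add a disjoint CGS realizing all these satisfiable valuations, and take a completion. Every sequence of locations is now a path, so $\psi$ and $\psi^\circ$ agree on it, by induction. Hence so do $\varphi$ and $\psi^\circ$. Both are proper, so they also agree on $\C$.
\end{proof}

\subsection{Overrides}\label{sec-override}

For the rest of this section we fix a hereditary set $\Delta$; all steps are taken in $\Delta$.

A \emph{family} is a possibly empty set of steps with pairwise disjoint coalitions. It is \emph{satisfiable} if the conjunction of its bodies is. A step $\Diam B\X\delta$ is a \emph{consequence} of the family if $B$ contains all its coalitions and this conjunction entails $\delta$. For $Y\subseteq\Delta$, let $\cl(Y)$ be the set of consequences of families included in $Y$. We call $Y$ \emph{closed} if $\cl(Y)=Y$, and \emph{consistent} if all its families are satisfiable. In a family included in $\cl(Y)$, replacing each member with a family it follows from gives a family included in $Y$. Hence $\cl$ is a closure operator and preserves consistency.

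Write $\Diam A\X\delta\preceq\Diam B\X\delta'$ if $A\subsetneq B$, or if $A=B$ and $\delta\models\delta'$. This is a partial order. As coalitions are non-empty, we have:

\begin{fact}\label{fact-one}
Let $e$ be a consequence of a family. If the coalition of some member contains that of $e$, then this member is the only one, and the two coalitions are equal. In all cases, every member is $\preceq e$.
\end{fact}

\begin{definition}
A pair $(S,T)$ with $S\subseteq T\subseteq\Delta$ is \emph{admissible} if $T$ is closed, and every family included in $T$ that meets $S$ is satisfiable and has all its consequences in $S$. An \emph{override} of a CGS assigns an admissible pair $(S_\ell,T_\ell)$ to each location. At $\ell$, a step is \emph{set to true} if it is in $S_\ell$, \emph{set to false} if it is not in $T_\ell$, and \emph{open} otherwise.
\end{definition}

Note that $T$ need not be consistent. The pair $(\emptyset,\Delta)$, which leaves every step open, is admissible. In the \emph{overridden evaluation game}, a play stops at any step position whose step is set to true (the verifier wins) or to false (she loses). The arguments of modalities are evaluated in the same way. The next lemma shows that this describes an actual CGS, so that all equivalences remain valid under overrides.

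\begin{lemma}\label{lem-real}
For every override of $\C$, there is a CGS $\C'$ containing the locations of $\C$, with their labels, at which every proper formula $\theta$ with $\St(\theta)\subseteq\Delta$ has the value given by the overridden game.
\end{lemma}

\begin{proof}
Let $\calU$ be a CGS, disjoint from $\C$, in which every satisfiable Boolean combination of bodies of steps holds somewhere. Write $\delta^\calU$ for the set of its locations satisfying $\delta$. The structure $\C'$ contains $\calU$ unchanged. At $\ell\in\Loc$, apply Lemma~\ref{lem-vote}, with $V$ the set of locations of $\C$ and $\calU$, to the following claims:
\begin{enumerate}
\item $(A,\delta^\calU)$, for $\Diam A\X\delta\in S_\ell$;
\item $(A,Z\cup\delta^\calU)$, for $\Diam A\X\delta\in T_\ell$ and $Z\subseteq\Loc$ forced by $A$ at $\ell$ in $\C$.
\end{enumerate}
Claims with disjoint coalitions come from a family included in $T_\ell$. If one of them is of the first kind, this family is satisfiable, and their sets meet in $\calU$. Otherwise they meet in $\Loc$, by Fact~\ref{fact-add}. So the lemma applies.

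Let $e=\Diam B\X\delta\in\Delta$ and $Z\subseteq\Loc$. We show that $B$ forces $Z\cup\delta^\calU$ at $\ell$ in $\C'$ iff
\begin{equation}\label{eq-force}
e\in S_\ell,\qquad\text{or}\qquad e\in T_\ell\text{ and $B$ forces $Z$ at $\ell$ in $\C$}.
\end{equation}
One direction is given by the claims. For the other, $Z\cup\delta^\calU$ contains the intersection of some claims with disjoint coalitions inside $B$. By the choice of $\calU$, the step $e$ is a consequence of the corresponding family, so $e\in T_\ell$. If a claim of the first kind is involved, then $e\in S_\ell$. Otherwise $B$ forces $Z$ in $\C$, by Fact~\ref{fact-add}.

Now consider the evaluation game of $\theta$ in $\C'$, by induction on the nesting of modalities. Stop the plays when they enter $\calU$, using Fact~\ref{fact-stop}. At $(\ell,e)$, the verifier loses unless she chooses a set included in $\Loc\cup\delta^\calU$. Her opponent loses by choosing in $\delta^\calU$, so she may as well choose a set $Z\cup\delta^\calU$. By~\eqref{eq-force}, she wins at once with $Z=\emptyset$ if $e\in S_\ell$, she loses if $e\notin T_\ell$, and otherwise she has the same choices as in $\C$. This is the overridden game.
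\end{proof}

The \emph{profile} of a location is the set of steps of $\Delta$ that hold there. By Fact~\ref{fact-add}, it is closed and consistent. Conversely, if $T$ is closed and consistent, then $(T,T)$ is admissible, so $T$ is the profile of a location with any prescribed label. We call such sets \emph{profiles}. For $\Theta\subseteq\Delta$, the \emph{$\Theta$-part} of $T$ is $T\cap\Theta$.

Let $Y$ be the $\Theta$-part of a profile. A step is \emph{free over $Y$} if it belongs to some but not all profiles with $\Theta$-part $Y$; the set $\Theta$ will be clear from the context.

\begin{lemma}\label{lem-free}
Let $F$ be a set of steps that are free over $Y$ and have the same coalition $A$.
\begin{enumerate}
\item The set $T=\cl(Y\cup F)$ is a profile with $\Theta$-part $Y$. A free step with coalition $A$ is in $T$ iff it is $\succeq$ some element of $F$.
\item If $F'$ is a set of minimal elements of $F$, then $T\setminus F'$ is a profile with $\Theta$-part $Y$.
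\item If $F=\{f\}$, then $(T\setminus\{f\},T)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A family included in $Y\cup F$ has at most one member in $F$, so it is included in a profile with $\Theta$-part $Y$. Hence it is satisfiable, and its consequences in $\Theta$ are in $Y$. No free step is in $\cl(Y)$. A step of $T\setminus\cl(Y)$ follows from a family containing some $f\in F$, so its coalition contains $A$ and it is $\succeq f$. Conversely, a step with coalition $A$ that is $\succeq f$ is a consequence of $\{f\}$.

(2) Only closedness needs a proof. Suppose that $f'\in F'$ is a consequence of a family included in $T\setminus F'$. This family has a member $g\notin\cl(Y)$. By the above and Fact~\ref{fact-one}, we have $f\preceq g\preceq f'$ for some $f\in F$. Minimality gives $g=f'$, a contradiction.

(3) All families in $T$ are satisfiable. By (2) and Fact~\ref{fact-one}, the only one having $f$ as a consequence is $\{f\}$.
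\end{proof}

\subsection{Equivalent formulas depend only on their common steps}

A \emph{flip} transforms an override into another one by setting a single open step, at a single location, to true or to false. Below, values are always taken at the locations of $\C$.

\begin{lemma}\label{lem-flip}
\begin{enumerate}
\item Every override can be reached by flips from the one where all steps are open.
\item Flipping $e$ changes the value of no formula based on a set that does not contain $e$.
\item Flipping $e$ to the value it currently has at that location changes the value of no formula based on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enumerate $\Delta$ as $e_1,\dots,e_n$, compatibly with $\preceq$, and let $\Delta_i=\{e_i,\dots,e_n\}$. Treat the locations one at a time. Go from $(\emptyset,\Delta)$ to $(\emptyset,T)$ through the pairs $(\emptyset,T\cup\Delta_i)$, for increasing $i$. Then go to $(S,T)$ through the pairs $(S\cap\Delta_i,T)$, for decreasing $i$. All these pairs are admissible, because the members of a family come no later than its consequences.

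(2) By Lemma~\ref{lem-real}, we may replace the formula with an equivalent one that does not have $e$ among its steps. Its overridden game is not affected.

(3) This is Fact~\ref{fact-stop}, with an induction on the nesting of modalities.
\end{proof}

An override of $\C$ is \emph{faithful on} $E\subseteq\Delta$ if, whenever it sets a step of $E$ to true or to false at a location, this is the value of the step at that location in $\C$.

\begin{proposition}\label{prop-common}
Let $\Phi,\Psi\subseteq\Delta$ be hereditary, and let $\theta$ be based both on $\Phi$ and on $\Psi$.
\begin{enumerate}
\item An override that is faithful on $\Phi\cap\Psi$ does not change the values of $\theta$.
\item The formula $\theta$ is equivalent to a Boolean combination of $\AP\cup(\Phi\cap\Psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Reach the override by flips. We show that no flip changes a formula based on both sets. If the flipped step is outside $\Phi$ or outside $\Psi$, use Lemma~\ref{lem-flip}(2). Otherwise it is itself based on both sets. By induction it still has its original value, so Lemma~\ref{lem-flip}(3) applies.

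(2) Let $\ell$ have profile $T$, and let $T'=\cl(T\cap\Phi\cap\Psi)\subseteq T$. Use the pair $(T',T')$ at $\ell$ and leave everything open elsewhere. This override is faithful on $\Phi\cap\Psi$. So the value of $\theta$ at $\ell$ is the one determined by the label of $\ell$ and by $T'$.
\end{proof}

\section{Deciding definability}\label{sec-expr}

\subsection{The subformula property}

\begin{definition}
A step $\Diam A\X\delta$ is \emph{$\K$-flat over} a set $D$ of steps if $\delta$ is equivalent
\begin{itemize}
\item to a Boolean combination of $\AP\cup D$, or
\item to $\Diam AK(\vec\beta)$, where $K\in\K$ and each $\beta_i$ is such a Boolean combination.
\end{itemize}
We write $D_\K(\varphi)$ for the least set $D\subseteq\St(\varphi)$ containing every step of $\varphi$ that is $\K$-flat over $D$.
\end{definition}

\begin{theorem}\label{th-main}
Let $\K$ be a set of simple modalities, or the set of all \LTL-definable modalities. A proper formula $\varphi$ is definable in $\ATL[\K]$ iff it is equivalent to a Boolean combination of $\AP\cup D_\K(\varphi)$.
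\end{theorem}

In particular, a definable formula has a definition of nesting depth at most $2|\St(\varphi)|$.

\begin{example}
The only step of $\varphi=\Diam A(p\Weak q)$ is $\Diam A\X\varphi$, and $\varphi$ is not propositional. If $A$ is proper and $\varphi$ were definable in \ATLo, it would be equivalent to $\Diam A(\beta\Until\beta')$ or to $\Diam A\G\beta$, with $\beta,\beta'$ propositional. This already fails on single paths. An ``Until'' that holds on $\{p\}^\omega$ also holds on $\{p\}\emptyset^\omega$, and an ``Always'' that holds on $\{q\}\emptyset^\omega$ also holds on $\emptyset^\omega$. We recover the theorem of~\cite{LMO08}.
\end{example}

\begin{remark}\label{rem-ctl}
Properness cannot be dropped. The formula $\nu y.\mu x.\Diam\emptyset\X((p\wedge y)\vee x)$ says that $p$ recurs on all paths. It is equivalent to $\Diam\emptyset\G\Diam\emptyset\F p$, although its only step is not $\{\mathsf U,\mathsf W\}$-flat over $\emptyset$.
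\end{remark}

The proof of Theorem~\ref{th-main} treats the modalities of a given definition one at a time. In the next two subsections, $\varphi$ and $\kappa=\Diam AK(\vec\gamma)$ are proper formulas, and
\[
\Phi=\St(\varphi),\quad \Psi=\St(\kappa),\quad \Gamma=\bigcup\nolimits_i\St(\gamma_i),\quad \Delta=\Phi\cup\Psi,\quad E=\Phi\cap\Gamma,\quad R=(\Phi\cap\Psi)\setminus\Gamma .
\]
Thus $\Phi\cap\Psi$ is the disjoint union of $E$ and $R$, and all steps of $R$ have coalition $A$. Our goal is to show that they are flat over $E$.

A \emph{letter} is a pair $a=(v,I)$, where $v\subseteq\AP$ and $I$ is the $E$-part of a profile. Each location has a letter, and each letter is described by a Boolean combination of $\AP\cup E$. We write $\lambda(v,T)\in\{0,1\}^k$ for the values of $\vec\gamma$ at a location with label $v$ and profile $T$. It depends only on $v$ and on the $\Gamma$-part of $T$.

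\subsection{Simple modalities}

\begin{proposition}\label{prop-simple}
If $K$ is simple and $R\ne\emptyset$, then $R=\{\Diam A\X\kappa\}$, and $\kappa\equiv\Diam AK(\vec\beta)$ for some Boolean combinations $\vec\beta$ of $\AP\cup E$.
\end{proposition}

\begin{proof}
The only step of $\Psi$ that can lie outside $\Gamma$ is $e=\Diam A\X\kappa$. We build an override that leaves $e$ open and makes the values of all other steps depend only on the letter. For each $E$-part $I$, let
\[
T_I=\cl(I\cup\{e\}),\qquad N_I=\{g\in T_I\setminus\{e\}\mid g\text{ belongs to some profile with $E$-part }I\}.
\]
If $e\in\cl(I)$, let $S_I=\emptyset$. Otherwise, let $S_I$ consist of the steps of $N_I$ whose coalition contains $A$. The coalition of any step of $T_I\setminus\cl(I)$ contains $A$, so in both cases $N_I\subseteq\cl(I)\cup S_I$.

We check that $(S_I,T_I)$ is admissible; we may assume $e\notin\cl(I)$. Let $F\subseteq T_I$ be a family with a member $g\in S_I$. The other members have coalitions disjoint from $A$, so they are in $\cl(I)$. Hence $F$ is included in a profile with $E$-part $I$, and it is satisfiable. Any consequence $h$ of $F$ is in this profile and in $T_I$, and its coalition contains $A$. So $h\in S_I$ unless $h=e$. If $h=e$, then $F=\{g\}$ and $g\preceq e$ by Fact~\ref{fact-one}. Then $g\notin\cl(I)$, since $e\notin\cl(I)$. Thus $g$ follows from a family containing $e$, and $e\preceq g$. This gives $g=e$, which is excluded.

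Given $\C$, use $(S_I,T_I)$ at the locations whose profile has $E$-part $I$. The step $e$ is open everywhere. A step of $E\cap S_I$ is in $I$, and a step of $E\setminus T_I$ is not. So the override is faithful on $\Phi\cap\Psi$. By Proposition~\ref{prop-common}, it preserves $\kappa$ and the steps of $E$.

The new profile of such a location is therefore included in $T_I$ and has $E$-part $I$. Apart from $e$, it is thus included in $N_I$. It also contains $\cl(I)\cup S_I$, hence $N_I$. Its $\Gamma$-part is consequently $N_I\cap\Gamma$, so the new values of $\vec\gamma$ are a function of the letter, independent of $\C$. Let $\vec\beta$ express this function. Since $e$ is open, the overridden game for $\kappa$ is the game for $\Diam AK(\vec\beta)$ in $\C$.
\end{proof}

\subsection{The modalities of \ATLs}

Assume now that $K$ is \LTL-definable. For a residual $L$ of $K$, write $\kappa_L=\Diam AL(\vec\gamma)$. The body $\delta_e$ of each $e\in R$ is equivalent to some $\kappa_L$. At a location with label $v$ and profile $T$, with $L'=\lambda(v,T)^{-1}L$, the evaluation game gives:
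\begin{equation}\label{eq-unfold}
\kappa_L\text{ holds}\iff L'\text{ contains all words, or $L'$ is non-trivial and }\Diam A\X\kappa_{L'}\in T.
\end{equation}
There are two new difficulties. A step of $\Gamma$ may lie between two steps of $R$ in the order $\preceq$, so we cannot fix its value and leave all of $R$ open. Moreover, $K$ belongs to an unknown definition, and there are infinitely many candidates for it. Both are solved by a deterministic automaton that tracks the one step of $R$ that matters.

\begin{lemma}\label{lem-trans}
Let $e\in R$ and let $a=(v,I)$ be a letter. On the locations with letter $a$, the formula $\delta_e$ is either constant, or equivalent to a unique step of $R$ that is free over $I$.
\end{lemma}

\begin{proof}
Order the steps of $R$ that are free over $I$ by $\preceq$. By Proposition~\ref{prop-common}(2), the value of $\delta_e$ at a location with letter $a$ is a function $t(F)$ of the set $F$ of those that hold there. By Lemma~\ref{lem-free}(1), the possible sets $F$ are exactly the upward-closed ones.

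Let $F'$ be a set of minimal elements of such an $F$. The profiles $\cl(I\cup F)\setminus F''$, for $F''\subseteq F'$, all have the same $\Gamma$-part. By~\eqref{eq-unfold}, the map $F''\mapsto t(F\setminus F'')$ is either constant, or is the truth value of ``$f\notin F''$'' for one $f\in F'$.

Taking $|F'|=1$ shows that $t$ is monotone. Call $f$ \emph{pivotal} for $F$ if it is minimal in $F$ and $t(F)\ne t(F\setminus\{f\})$. Taking $|F'|=2$ shows that, for distinct minimal elements $f,g$ of $F$, the step $f$ is pivotal for $F$ iff it is pivotal for $F\setminus\{g\}$. Any $F$ in which $f$ is minimal can be reduced to $\{g\mid g\succeq f\}$ by removing other minimal elements. So if $f$ is pivotal for one set, it is pivotal for all sets in which it is minimal.

If $t$ is not constant, there is such an $f$. Then $t(\{g\mid g\succeq f\})=1$ and $t(\{g\mid g\not\preceq f\})=0$. By monotonicity, $t(F)=1$ iff $f\in F$. This property determines $f$.
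\end{proof}

Write $e\cdot a$ for this step, or for the constant $\top$ or $\bot$. With $\top$ and $\bot$ as sinks, this defines a deterministic automaton $\calD$ with states $R\cup\{\top,\bot\}$.

\begin{lemma}\label{lem-track}
Assume $\delta_e\equiv\kappa_L$ and $e\cdot(v,I)=e'\in R$. Let $T$ be a profile with $E$-part $I$ such that $e'$ is free over the $\Gamma$-part of $T$. Then $L'=\lambda(v,T)^{-1}L$ is non-trivial, and $\Diam A\X\kappa_{L'}=e'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-free}, two profiles with the same $\Gamma$-part as $T$ differ only in $e'$. Their $E$-part is $I$, so with label $v$ they give different values to $\delta_e$. Now apply~\eqref{eq-unfold}.
\end{proof}

\begin{lemma}\label{lem-count}
The automaton $\calD$ is counter-free: if $e\cdot u^n=e$ with $n\geq1$, then $e\cdot u=e$.
\end{lemma}

\begin{proof}
First, suppose that $f\preceq g$ are in $R$ and that $f\cdot a$ and $g\cdot a$ are in $R$, with $a=(v,I)$. Then $f\cdot a\preceq g\cdot a$. Indeed, with label $v$ and profile $\cl(I\cup\{f\cdot a\})$, the formula $\delta_f$ holds, hence so does $\delta_g$, hence so does $g\cdot a$. Lemma~\ref{lem-free}(1) gives the inequality.

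Let $e\in R$ with $e\cdot u^n=e$, where $u=a_1\cdots a_m$ and $a_i=(v_i,I_i)$. The word $u$ acts on $O=\{e\cdot u^j\mid j\geq0\}$ as a monotone cyclic permutation, so $O$ is an antichain. Each $O_i=O\cdot a_1\cdots a_i$ is then an antichain too: two distinct comparable elements would be sent by the rest of $u$ to two distinct comparable elements of $O$.

Let $T_i=\cl(I_i\cup O_i)$. By Lemma~\ref{lem-free}(2), each step of $O_i$ can be removed from $T_i$, so it is free over the $\Gamma$-part of $T_i$. Let $w=\lambda(v_1,T_1)\cdots\lambda(v_m,T_m)$ and $\delta_e\equiv\kappa_L$. Repeated use of Lemma~\ref{lem-track} gives
\[
\delta_{e\cdot u^j}\equiv\kappa_{(w^j)^{-1}L}\qquad\text{for all }j\geq0 .
\]
Since $L$ is \LTL-definable, it is aperiodic~\cite{DG08}, so $(w^j)^{-1}L$ is eventually constant. Hence $|O|=1$.
\end{proof}

Fix $e\in R$ and $L$ with $\delta_e\equiv\kappa_L$. For an infinite word $w=(v_0,I_0)(v_1,I_1)\cdots$ of letters, let $e_0=e$ and $e_{i+1}=e_i\cdot(v_i,I_i)$. When $e_{i+1}\in R$, let $T_i=\cl(I_i\cup\{e_{i+1}\})$. We put $w$ in $K_e$ if the run reaches $\top$, or if it stays in $R$ and
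\[
\lambda(v_0,T_0)\,\lambda(v_1,T_1)\cdots\in L .
\]
We view $K_e$ as a modality whose arguments are the elements of $\AP\cup E$.

\begin{proposition}\label{prop-star}
The modality $K_e$ is \LTL-definable, and $\delta_e\equiv\Diam AK_e(\AP,E)$. Moreover, $K_e$ can be computed from $\varphi$, $E$, $R$ and $e$ alone.
\end{proposition}

\begin{proof}
\emph{Definability in \LTL.} We use the classical facts that counter-free automata accept first-order languages, and that first-order logic and \LTL{} define the same $\omega$-languages~\cite{DG08}. By Lemma~\ref{lem-count}, the state $e_i$ is a first-order function of the position $i$, hence so is $\lambda(v_i,T_i)$. Substituting this into a first-order definition of $L$ gives one of $K_e$.

\smallskip\emph{Equivalence.} Given $\C$, form its product with $\calD$. The location $(\ell,g)$ has the label and moves of $\ell$, and its successors have second component $g'=g\cdot(v,I)$, where $(v,I)$ is the letter of $\ell$. Formulas have the same value at $(\ell,g)$ as at $\ell$. Call $(\ell,g)$ \emph{active} if $g'\in R$. At an active location, use the pair $(T\setminus\{g'\},T)$ with $T=\cl(I\cup\{g'\})$, which is admissible by Lemma~\ref{lem-free}(3). Leave everything open elsewhere.

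This override is faithful on $E$, but not necessarily on $R$. We reach it by flips and maintain the following invariant:
\begin{quote}
the steps of $E$ have their original values everywhere, and $\delta_g$ has its original value at $(\ell,g)$, for all $\ell$ and all $g\in R$.
\end{quote}
These formulas are based on both $\Phi$ and $\Psi$. Flips of steps outside $R$ therefore preserve the invariant, as in Proposition~\ref{prop-common}.

Consider a flip of a step of $R$. By Lemma~\ref{lem-flip}(2), it does not change the $\Gamma$-parts of the profiles, hence not the letters. Compare the overridden games for the formulas $\kappa_{M}$, with $M$ a residual of $K$, before and after the flip. Consider a position at $(\ell,g)$, before the values of $\vec\gamma$ are read, whose current residual $M$ satisfies $\kappa_M\equiv\delta_g$. There are three cases.
\begin{itemize}
\item If the location is not active, the winner is determined by the letter.
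\item If it is active and $g'$ is not free over the $\Gamma$-part of its profile, then the value of $g'$, and hence the winner, is determined by this $\Gamma$-part.
\item Otherwise, by Lemma~\ref{lem-track}, the play passes through the step $g'$, which is open in both games. It continues at some $(\ell',g')$ with a residual $M'$ such that $\kappa_{M'}\equiv\delta_{g'}$.
\end{itemize}
In the first two cases the winner is the same in both games, and we stop the play there (Fact~\ref{fact-stop}). The two games then coincide from all the positions considered. This proves the invariant.

Under the final override, the profile of an active location is $T$ or $T\setminus\{g'\}$. So the third case applies, and the values of $\vec\gamma$ are $\lambda(v,T)$. The game for $\kappa_L$ from $(\ell,e)$, stopped at the first location that is not active, is thus the game for $\Diam AK_e(\AP,E)$ from $\ell$ in $\C$. By the invariant, the verifier wins it iff $\delta_e$ holds at $\ell$ in $\C$.

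\smallskip\emph{Computation.} The letters, the automaton $\calD$, and the sets $\Phi\cap\cl(I\cup\{g\})$ are obtained from $\varphi$, $E$ and $R$ by satisfiability tests. Write $\delta_e$ so that its steps are in $\Phi$, as given by the definition of $\St(\varphi)$.

Let $w$ be a word whose run stays in $R$. Consider the single path labeled $v_0v_1\cdots$, with the pair $(T_i\setminus\{e_{i+1}\},T_i)$ at position $i$. The overridden game for $\delta_e$ on this path involves only the sets $\Phi\cap T_i$. It is the acceptance game of an alternating parity word automaton, so the words $w$ for which the verifier wins form a computable $\omega$-regular language.

If $w$ is ultimately periodic, the overridden path can be folded into a finite CGS. By Lemma~\ref{lem-real}, $\delta_e$ and $\kappa_L$ have the same value there. By Lemma~\ref{lem-track}, the game for $\kappa_L$ only meets the open steps $e_1,e_2,\dots$, and the verifier wins it iff $w\in K_e$. Two $\omega$-regular languages with the same ultimately periodic words are equal. So we have computed the words of $K_e$ whose run stays in $R$. The other words of $K_e$ are given by $\calD$.
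\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $D=D_\K(\varphi)$. By induction on the construction of $D$, all its steps are definable in $\ATL[\K]$. This gives one direction.

Conversely, assume $\varphi\equiv\psi\in\ATL[\K]$. By Lemma~\ref{lem-proper}, we may take $\psi$ proper. Let $\Phi=\St(\varphi)$. We show that $\Phi\cap\St(\theta)\subseteq D$ for every subformula $\theta$ of $\psi$, by induction. Propositions and Boolean connectives add no step.
\begin{itemize}
\item If $\theta=\Diam A\X\gamma$, the only new step is $\theta$. If it is in $\Phi$, then $\gamma$ is based on both $\Phi$ and $\St(\gamma)$. By Proposition~\ref{prop-common}(2) and the induction hypothesis, $\theta$ is flat over $D$.
\item If $\theta=\Diam AK(\vec\gamma)$, the induction hypothesis gives $E\subseteq D$. The steps of $R$ are flat over $E$, by Proposition~\ref{prop-simple} or Proposition~\ref{prop-star}.
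\end{itemize}
Finally, $\varphi$ is based on both $\Phi$ and $\St(\psi)$, and Proposition~\ref{prop-common}(2) concludes.
\end{proof}

\begin{theorem}\label{th-dec}
For proper formulas, definability is decidable in \ATLs{} and in $\ATL[\K]$, for every finite set $\K$ of simple modalities. This includes \ATLo, \ATL{} and \EATL. A definition can be computed when there is one.
\end{theorem}

\begin{proof}
Let $\K$ be finite. Up to propositional equivalence, there are finitely many Boolean combinations of $\AP\cup D$. So flatness can be decided by finitely many equivalence tests. We compute $D_\K(\varphi)$ by saturation, recording a definition for each step, and then test the condition of Theorem~\ref{th-main}.

For \ATLs, try all disjoint sets $E,R\subseteq\St(\varphi)$ and all $e\in R$. Discard the choices for which the conclusion of Lemma~\ref{lem-trans} fails. For the others, run the computation of Proposition~\ref{prop-star}, and keep the resulting language if it is \LTL-definable, which is decidable~\cite{DG08}. This gives a finite set $\K_\varphi$ of \LTL-definable modalities. It contains every modality $K_e$ used in the proof of Theorem~\ref{th-main}, whatever the definition $\psi$. Hence $\varphi$ is definable in \ATLs{} iff it is equivalent to a Boolean combination of $\AP\cup D_{\K_\varphi}(\varphi)$, and we proceed as before.
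\end{proof}

\subsection{The objectives of \ATL}

A deterministic automaton on infinite words is \emph{very weak} if its only cycles are self-loops. Every run eventually stays in one state, and it is accepting if that state is. For $K\subseteq(2^\AP)^\omega$, we write $\Diam AK$ for the modality $K$ applied to the atomic propositions.

\begin{theorem}\label{th-weak}
Let $A$ be proper and $K$ be $\omega$-regular. Then $\Diam AK$ is definable in \ATL{} iff $K$ is accepted by a deterministic very weak automaton.
\end{theorem}

\begin{proof}
Take such an automaton, and define $\Diam AL$ for the language $L$ of each state, starting from the last states. Let $\beta$ say that the current label is a self-loop. Let $\beta'$ be the disjunction, over the other labels $v$, of ``the label is $v$ and $\Diam A\X\Diam A(v^{-1}L)$ holds''. Then $\Diam AL$ is equivalent to $\Diam A(\beta\Weak\beta')$ if the state is accepting, and to $\Diam A(\beta\Until\beta')$ otherwise.

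Conversely, assume that $\varphi=\Diam AK$ is definable, and take $\Delta=\St(\varphi)$. Its steps are the $e_L=\Diam A\X\Diam AL$, for the non-trivial residuals $L$ of $K$ by non-empty words. Single paths show that distinct residuals give distinct steps, and that each $e_L$ is free (for $\Theta=\emptyset$). By Lemma~\ref{lem-free}, two profiles differ only in $e_L$. Hence, if $M$ is a residual and $v^{-1}M=L$, then $\Diam AM$ is not determined by the label and the steps other than $e_L$.

List $D_{\{\mathsf U,\mathsf W\}}(\varphi)$ as $e_{L_1},\dots,e_{L_m}$, each step being flat over the previous ones. Unfolding its flat definition once shows that $\Diam AL_i$ is determined by the label and $e_{L_1},\dots,e_{L_i}$. By Theorem~\ref{th-main}, $\varphi$ is determined by the label and all the $e_{L_i}$. So each label leads from $K$ to a trivial residual or to some $L_j$, and from $L_i$ to a trivial residual or to some $L_j$ with $j\leq i$. The only cycles of the automaton of residuals are therefore self-loops.

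Let $\Sigma_i$ be the set of labels that loop on $L_i$. It remains to show that $\Sigma_i^\omega$ is included in $L_i$ or disjoint from it. If $\Sigma_i\ne\emptyset$, then $\Diam AL_i$ depends on $e_{L_i}$. So it is equivalent to $\Diam A(\beta\Op\beta')$, where $\mathsf O\in\{\mathsf U,\mathsf W\}$ and $\beta,\beta'$ use only propositions and earlier steps.

Let $T=\cl(\{e_{L_i}\})$. With a label in $\Sigma_i$, the formula $\Diam AL_i$ holds for the profile $T$ and fails for $T\setminus\{e_{L_i}\}$. So $\beta\wedge\neg\beta'$ holds for both. Take an ultimately periodic $w\in\Sigma_i^\omega$, seen as a single path, with the pair $(T\setminus\{e_{L_i}\},T)$ everywhere. In the overridden games, $\Diam AL_i$ holds iff $w\in L_i$, while $\Diam A(\beta\Op\beta')$ holds iff $\mathsf O=\mathsf W$. By Lemma~\ref{lem-real}, membership in $L_i$ does not depend on $w$. As $L_i$ is $\omega$-regular, this extends to all of $\Sigma_i^\omega$.
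\end{proof}

\section{Complexity of definability}\label{sec-compl}

In this section the input is a proper \AMC{} formula $\varphi$, together with the set of agents. Note that $|\St(\varphi)|\leq|\varphi|$.

\begin{proposition}\label{prop-upper}
Definability in \ATL{} and definability in \ATLo{} are in \EXPTIME.
\end{proposition}

\begin{proof}
Fix $D\subseteq\St(\varphi)$. Let $\Pos(\chi)$ be the strongest Boolean combination of $\AP\cup D$ entailed by $\chi$. It holds at $\ell$ iff some location of some CGS satisfies $\chi$ and agrees with $\ell$ on $\AP\cup D$. For a step $\Diam A\X\delta$, let $\may=\Pos(\delta)$ and $\must=\neg\Pos(\neg\delta)$, so that $\must\models\delta\models\may$. With $\beta,\beta'$ ranging over Boolean combinations of $\AP\cup D$, and $\mathsf O\in\{\mathsf U,\mathsf W\}$, we claim:
\begin{align*}
\delta\equiv\beta\text{ for some }\beta&\iff\may\models\delta;\\
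\delta\equiv\Diam A\G\beta\text{ for some }\beta&\iff\delta\models\Diam A\G\delta\ \text{ and }\ \Diam A\G\,\may\models\delta;\\
\delta\equiv\Diam A(\beta\Op\beta')\text{ for some }\beta,\beta'&\iff\delta\models\Diam A(\delta\Op\must)\ \text{ and }\ \Diam A(\may\Op\delta)\models\delta.
\end{align*}
From right to left, take $\beta=\may$ and $\beta'=\must$, and use monotonicity. From left to right, the first line is clear. In the second, $\may\models\beta$ and $\delta\equiv\Diam A\G\delta$. In the third, $\beta'\models\must$ and $\may\models\beta\vee\beta'$, while $\delta\equiv\Diam A(\delta\Op\beta')\equiv\Diam A((\beta\vee\beta')\Op\delta)$. The final test of Theorem~\ref{th-main} is the first line, applied to $\varphi$.

The algorithm thus needs $O(|\varphi|^2)$ entailment tests. Each is the unsatisfiability of a formula in which $\Pos(\chi)$, for at most one $\chi$, occurs positively. Although $\Pos(\chi)$ may be exponentially large, it can be replaced with
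\[
\bigwedge_{t\in\AP\cup D}\Bigl((t\to\Diam\emptyset\X q_t)\wedge(\neg t\to\Diam\emptyset\X\neg q_t)\Bigr)\ \wedge\ \neg\Diam\emptyset\X\neg\Bigl(\chi\wedge\bigwedge_{t\in\AP\cup D}(q_t\leftrightarrow t)\Bigr),
\]
where the $q_t$ are fresh. This formula entails $\Pos(\chi)$. Conversely, given a CGS, add a witness for every valuation of $\AP\cup D$ compatible with $\chi$, take a completion, and let each location remember in the $q_t$ the valuation of the previous location. Proper formulas over $\AP$ keep their values, and the displayed formula now holds exactly where $\Pos(\chi)$ does. So the replacement preserves satisfiability.

Finally, the fixpoint formulas substituted in the bodies of steps can be abbreviated by fresh propositions $z$, each defined by a conjunct $\Diam\emptyset\G(z\leftrightarrow\cdots)$. Each test then has polynomial size, and \AMC{} satisfiability is in \EXPTIME~\cite{SF06}.%
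\footnote{Here is why the number of agents need not be fixed. Our tests do not use the coalition $\Agt$, so by Lemma~\ref{lem-vote} we may add agents and let coalitions range over the finite subsets of $\mathbb N$. By~\cite{HS22}, satisfiability is in \EXPTIME{} provided the following one-step problem is solvable in time $2^{\mathrm{poly}(n)}$: does a set of literals $\Diam A\X x$ and $\neg\Diam A\X x$, of total size $n$, hold at some location whose successors take their valuations in a given set? To solve it, discard the valuations violating a literal $\Diam\emptyset\X x$. By Fact~\ref{fact-add} and Lemma~\ref{lem-vote}, it remains to check, for each family of the other positive literals, that some remaining valuation satisfies its bodies, and that this is still so after adding $\neg x$ for any one literal $\neg\Diam B\X x$ such that $B$ contains its coalitions.}
\end{proof}

\begin{proposition}\label{prop-lower}
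Definability in each of \ATLo, \ATL, \EATL{} and \ATLs{} is \EXPTIME-hard.
\end{proposition}

\begin{proof}
It is \EXPTIME-complete to decide whether a modal formula $\chi$ holds at all worlds of some Kripke structure, which may be taken finite~\cite{BdRV01}. By naming subformulas, we may assume that $\chi$ is in negation normal form and has modal depth one, with box subformulas $\Box\beta_1,\dots,\Box\beta_n$, where $n\geq1$.

Let $\Agt=\{0,\dots,n\}$ and let $r$ be a fresh proposition. In $\chi$, replace each $\Box\beta_i$ with $\Diam{\{i\}}\X(r\to\beta_i)$ and each $\Diamond\beta$ with $\Diam{\{0\}}\X(r\wedge\beta\wedge x)$. Let $\chi'$ be the greatest fixpoint in $x$ of the result. It is a proper formula, and it is satisfiable iff $\chi$ is a positive instance:
\begin{itemize}
\item Given a Kripke structure for $\chi$, label its worlds with $r$, and let agent $0$ choose among the successors and a new sink without $r$. Then $\chi'$ holds at all the worlds.
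\item Conversely, take as worlds the locations satisfying $\chi'$. At each of them, fix a witnessing move for every agent $i\geq1$ whose formula holds. Keep the edges that are compatible with these moves and lead to worlds labeled $r$. The boxes whose translations held are now true. So are the diamonds, using the witnessing moves of agent $0$.
\end{itemize}

Let $q$ be fresh, $\xi=\nu y.(q\wedge\Diam{\{0\}}\X\Diam{\{0\}}\X y)$, and $\varphi=\chi'\wedge\xi$. If $\chi'$ is unsatisfiable, then $\varphi$ is definable in all four logics.

Assume that $\chi'$ is satisfiable. On single paths, \ATLs{} reduces to \LTL. The two steps of $\xi$ state there that $q$ holds at every second position, so they are not definable~\cite{Wol83}. If $\varphi$ were definable in \ATLs, Theorem~\ref{th-main} would make it a Boolean combination of propositions and steps of $\chi'$. Take a location satisfying $\chi'$; after duplicating it, it has no incoming transition. Label it with $q$, and label either all or none of the other locations with $q$. In the two structures, this location has the same label and satisfies the same steps of $\chi'$. Yet $\varphi$ holds only in the first, a contradiction.
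\end{proof}

Together with Theorem~\ref{th-dec}, the next statement completes the proof of the main theorem.

\begin{theorem}
For proper \AMC{} formulas, definability in \ATL{} and definability in \ATLo{} are \EXPTIME-complete.
\end{theorem}

\section{Conclusion}

We have shown that, for proper formulas, membership in the main alternating-time logics is decidable, and that a definition can always be assembled from the steps of the formula itself. In particular, one can decide whether ``Release'' is really needed in a given proper specification.

Our results leave out inputs with path quantifiers. There the subformula property fails (Remark~\ref{rem-ctl}), and the problem contains \CTL-definability: a formula using only the empty coalition is definable in \ATL{} iff it is definable in \CTL, as is seen on structures where a single agent has a choice. Our constructions also rely on concurrency, and do not decide equivalence over turn-based games only. Finally, we have not determined the exact complexity for a fixed set of agents, for \ATLs{} inputs, or for definability in \EATL{} and \ATLs.

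\end{document}
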